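\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\newcommand{\MM}{\mathcal M}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}

\title{Quadratic equations for generalized associahedra}
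\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smooth projective toric varieties defined by the generalized associahedra of oriented Dynkin diagrams. We show that the multigraded algebra of sections of all nef line bundles has a quadratic Gr\"obner basis, and we describe its initial ideal in terms of the Euler form. It follows that the section ring of each nef line bundle has a quadratic Gr\"obner basis. This proves B\o gvad's conjecture for these varieties in every Dynkin type. We obtain a similar result for the Newton polytopes of rigid representations of arbitrary acyclic quivers.
\end{abstract}

\maketitle

\section{Introduction}

All toric varieties and toric ideals below are taken over a field $\kk$ of any characteristic.

Fix a Dynkin diagram with $n$ vertices, of any of the types $A$--$G$, together with an orientation. Let $H$ be a corresponding finite-dimensional hereditary algebra over an auxiliary field $F$. Thus, $H$ is the path algebra in the simply laced case, and the tensor algebra of a modulation in general (see \cite{DR}). We identify the Grothendieck group $K$ of finite-dimensional $H$-modules with $\Z^n$ using the simple modules $S_1,\ldots,S_n$, and write $[X]\in K$ for the class of $X$. The Euler form on $K$ is given by
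$$\lan [X],[Y]\ran=\hom(X,Y)-\ext(X,Y),$$
where $\hom$ and $\ext$ are the dimensions over $F$ of $\Hom_H$ and $\Ext^1_H$. With a module $X$ one associates a finite set and its convex hull, the {\it Newton polytope} of $X$:
$$\Sub(X):=\{[U] \ |\ U\subset X \text{ a submodule}\},\qquad N(X):=\conv \Sub(X)\subset K_\R.$$

There are finitely many indecomposable modules $X_1,\ldots,X_s$, one for each positive root. We set $d_i=[X_i]$, and choose the numbering so that
\begin{equation}\label{order-eq}
\Hom(X_i,X_j)=0 \ \text{ for } i>j,\qquad \Ext^1(X_i,X_j)=0 \ \text{ for } i\le j.
\end{equation}
The Minkowski sum $N(X_1)+\ldots+N(X_s)$ is a {\it generalized associahedron} (see \cite{CFZ}, \cite{HLT}, \cite{BCDMTY}). Its normal fan $\Sigma$, which we recall in Sec.\ \ref{newton-sec}, is the $g$-vector fan of a cluster algebra of finite type with an acyclic initial seed, also known as a Cambrian fan \cite{RS}.

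Let $Z$ be the smooth projective toric variety with character lattice $K$ and fan $\Sigma$, and let $L_i$ be the line bundle on $Z$ with polytope $N(X_i)$. The monoid of nef line bundles on $Z$ is freely generated by $L_1,\ldots,L_s$ (see Proposition \ref{nef-prop}). Hence, the sections of all nef line bundles form the algebra
$$A:=\bigoplus_{a\in \Z_{\ge 0}^s}H^0(Z,L_1^{a_1}\ot\ldots\ot L_s^{a_s}).$$
Consider the polynomial ring
$$S:=\kk[x_{i,b} \ |\ 1\le i\le s,\ b\in \Sub(X_i)],$$
and the homomorphism $S\to A$ sending $x_{i,b}$ to the monomial section of $L_i$ of weight $b$.

\bigskip

\noindent
{\bf Theorem A}. {\it The homomorphism $S\to A$ is surjective, and its kernel has a Gr\"obner basis consisting of quadratic binomials. The corresponding initial ideal is generated by the monomials
\begin{equation}\label{initial-eq}
\begin{array}{ll}
x_{i,b}\,x_{j,c} & \text{ with } i<j \text{ and } \lan b,d_j-c\ran\neq 0,\\[2pt]
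x_{i,b}\,x_{i,c} & \text{ with } \lan b,d_i-c\ran\neq 0 \text{ and } \lan c,d_i-b\ran\neq 0.
\end{array}
\end{equation}
In particular, $A$ is Koszul with respect to the total degree.}

\bigskip

A well known conjecture, named after B\o gvad, states that the toric ideal of a smooth lattice polytope is generated by quadrics. Stronger versions ask for the Koszul property, or for a quadratic Gr\"obner basis (see \cite[Ch.\ 13]{Sturmfels}, \cite{HHM}). We do not settle these questions for arbitrary smooth polytopes. Theorem A allows us to settle the strongest of the three for all polytopes with normal fan $\Sigma$, and also for their singular degenerations.

\bigskip

\noindent
{\bf Theorem B}. {\it Let $P\subset K_\R$ be a lattice polytope whose normal fan is refined by $\Sigma$. Then every lattice point of $mP$, for $m\ge 1$, is a sum of $m$ lattice points of $P$, and the toric ideal of $P\cap K$ has a quadratic Gr\"obner basis. Equivalently, for every nef line bundle $L$ on $Z$ the algebra $\bigoplus_{m\ge 0}H^0(Z,L^m)$ is generated in degree $1$, and its ideal of relations has a quadratic Gr\"obner basis.}

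\bigskip

The same conclusions hold for the Newton polytope of any rigid representation of any acyclic quiver, including the wild ones (see Sec.\ \ref{rigid-sec}).

The general theorem of Bruns, Gubeladze and Trung \cite{BGT} gives the Koszul property for $L^m$ with $m\ge n$, whereas no dilation is needed in Theorem B. For the linearly oriented diagram of type $A$ our polytopes are transversal polymatroids, and in this case the Koszul property of their toric rings is due to Conca \cite{Conca}. Note that $\Sigma$ cannot be replaced by the fan of Weyl chambers, which refines it. Indeed, the analog of Theorem B for the permutohedral variety is the Gr\"obner version of White's conjecture for polymatroids, and this is false by \cite{BCLLM} and \cite{DFMR}.

The assertions about generators amount to the equality $\Sub(X)=N(X)\cap K$. For Dynkin quivers it follows from the work of M\"ollenhoff and Reineke \cite{MR}, and for rigid representations it was proved by Fei \cite{Fei}. What is new here is the description of the relations. Our normal form is modeled on the sorted monomials of Sturmfels \cite[Ch.\ 14]{Sturmfels}. The ordering \eqref{order-eq} and the numbers $\lan b,d_j-c\ran$ also occur in the cell decompositions of quiver Grassmannians constructed by Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR}.

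\section{Newton polytopes and nef line bundles}\label{newton-sec}

We use the following standard facts about $H$ (see \cite{DR}, \cite[Ch.\ VIII]{ARS}). The quadratic form $\lan e,e\ran$ on $K$ is positive definite. The algebras $\End(X_i)$ are division rings, and there is no cycle of nonzero non-invertible maps between indecomposable modules. Together with the Auslander-Reiten duality between $\Ext^1(X,Y)$ and $\Hom(Y,\tau X)$, this gives a numbering satisfying \eqref{order-eq}.

For any modules $X$ and $Y$ we have
\begin{equation}\label{sum-eq}
\Sub(X\oplus Y)=\Sub(X)+\Sub(Y),\qquad N(X\oplus Y)=N(X)+N(Y),
\end{equation}
since a submodule $U\subset X\oplus Y$ is an extension of its image in $Y$ by $U\cap X$.

For an indecomposable module $V$, and for a vertex $j$, define linear functions on $K$ by
$$\theta_V(e)=\frac{\lan [V],e\ran}{\hom(V,V)},\qquad \eta_j(e)=-e_j.$$
They take integer values, because $\Hom(V,Y)$ and $\Ext^1(V,Y)$ are vector spaces over $\End(V)$. A {\it rigid pair} $(T,J)$ consists of a module $T$ with $\Ext^1(T,T)=0$ and a set $J$ of vertices such that no $S_j$ with $j\in J$ is a composition factor of $T$. Let $C(T,J)$ be the cone spanned by the $\theta_V$, for the indecomposable summands $V$ of $T$, and by the $\eta_j$ with $j\in J$. These cones form a complete simplicial fan (see \cite{IT}, \cite{DIJ}), and this is the fan $\Sigma$.

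For a maximal cone $C(T,J)$, the module $T$ is a tilting module for the subdiagram obtained by deleting $J$. So the classes of its indecomposable summands form a basis of $\bigoplus_{j\notin J}\Z[S_j]$. By \eqref{order-eq}, the matrix $(\theta_V([V']))$ indexed by these summands is unitriangular. Hence, $Z$ is smooth.

For a polytope $P\subset K_\R$ we denote by $f_P(\theta)=\max_{e\in P}\theta(e)$ its support function. Recall that nef line bundles on $Z$ correspond to lattice polytopes $P$, up to translation, for which $f_P$ is linear on each cone of $\Sigma$. The lattice points of $P$ index a basis of global sections, and the tensor product corresponds to the Minkowski sum.

\begin{lemma}\label{support-lem}
For every module $X$ the function $f_{N(X)}$ is linear on each cone of $\Sigma$, and
$$f_{N(X)}(\theta_V)=\frac{\hom(V,X)}{\hom(V,V)},\qquad f_{N(X)}(\eta_j)=0.$$
\end{lemma}

\begin{proof}
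Any submodule $U\subset X$ satisfies $\lan [V],[U]\ran\le \hom(V,U)\le \hom(V,X)$ and $\eta_j([U])\le 0$. Given a rigid pair $(T,J)$, let $U$ be the sum of the images of all maps $T\to X$. Then $\Hom(T,U)=\Hom(T,X)$. Since $U$ is a quotient of a power of $T$ and $H$ is hereditary, we also have $\Ext^1(T,U)=0$, and $\eta_j([U])=0$ for $j\in J$. Thus, all the generators of $C(T,J)$ attain the above upper bounds at the same point $[U]$.
\end{proof}

The description of the nef cone contained in the next result is known (see \cite{BCDMTY}, \cite{PPPP}). We include a proof, since we need the integral statement in all types.

\begin{prop}\label{nef-prop}
Every lattice polytope $P\subset K_\R$ whose normal fan is refined by $\Sigma$ is a lattice translate of $N(X_1^{a_1}\oplus\ldots\oplus X_s^{a_s})$ for unique integers $a_1,\ldots,a_s\ge 0$.
\end{prop}

\begin{proof}
There is a unique lattice translate of $P$ whose support function $f$ satisfies $f(\eta_j)=0$ for all $j$. By Lemma \ref{support-lem} and \eqref{order-eq}, the integer matrix $(f_{N(X_l)}(\theta_{X_i}))_{i,l}$ is unitriangular. Hence, there are unique integers $a_l$ such that $f=\sum_l a_lf_{N(X_l)}$ on the rays of $\Sigma$, and therefore everywhere. Let us write $\lan T\ran$ for the linear function $\lan [T],\cdot\,\ran$. For a rigid pair $(T,J)$ and any $c_j\ge 0$, we get
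\begin{equation}\label{f-eq}
f\Bigl(\lan T\ran+\sum_{j\in J}c_j\eta_j\Bigr)=\sum_l a_l\hom(T,X_l).
\end{equation}

It remains to check that $a_i\ge 0$. Set $X=X_i$, let $X\to E$ be the minimal left almost split map, and let $C$ be its cokernel. The image of $\Hom(E,X_l)\to \Hom(X,X_l)$ consists of all non-invertible maps, and the kernel is $\Hom(C,X_l)$. Therefore,
\begin{equation}\label{ar-eq}
a_i\hom(X,X)=\sum_l a_l\bigl(\hom(X,X_l)+\hom(C,X_l)-\hom(E,X_l)\bigr).
\end{equation}
The module $E$ is rigid. Indeed, if $\Ext^1(E',E'')\neq 0$ for indecomposable summands $E'$, $E''$ of $E$, then there is a cycle of nonzero maps $E''\to \tau E'\to X\to E''$, in which the last two maps are irreducible.

If $X$ is not injective, then $C=\tau^{-1}X$ and $[E]=[X]+[C]$. By \eqref{f-eq}, the right-hand side of \eqref{ar-eq} equals $f(\lan X\ran)+f(\lan C\ran)-f(\lan X\ran+\lan C\ran)$. This is nonnegative, since $f$ is subadditive.

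If $X$ is the injective hull of $S_r$, then $E=X/S_r$ and $C=0$. Expanding the function $\lan S_r\ran$ in coordinates, we find
$$\lan X\ran+\hom(S_r,S_r)\,\eta_r=\lan E\ran+\sum_j\ext(S_r,S_j)\,\eta_j.$$
Since the orientation is acyclic, no $S_j$ with $\ext(S_r,S_j)\neq 0$ is a composition factor of $E$. So we can evaluate $f$ on the right-hand side using \eqref{f-eq}. Subadditivity and the equality $f(\eta_r)=0$ give $\sum_l a_l\hom(E,X_l)\le \sum_l a_l\hom(X,X_l)$, and again $a_i\ge 0$ by \eqref{ar-eq}.
\end{proof}

In the simply laced case the following fact is a consequence of \cite{MR}. The argument below, based on reflection functors, works in all types.

\begin{prop}\label{saturation-prop}
For every module $X$ one has $\Sub(X)=N(X)\cap K$.
\end{prop}

\begin{proof}
A lattice point $e$ of $N(X)$ is a rational convex combination of elements of $\Sub(X)$, so $me\in \Sub(X^m)$ for some $m\ge 1$. We will show that for $e\in K$ this implies $e\in\Sub(X)$.

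In this proof we view $X$ as a representation of the modulated quiver. It is given by vector spaces $X(j)$ over division rings $F_j$, and by maps $X(j)\ot_{F_j}M_{jr}\to X(r)$ for the arrows $j\to r$, where $M_{jr}$ are fixed bimodules. Let $r$ be a sink, and consider the map
$$\varphi:X_{\rm in}:=\bigoplus_{j\to r}X(j)\ot_{F_j}M_{jr}\to X(r).$$
The reflected representation $X^+$ has $X^+(r)=\ker\varphi$ and $X^+(j)=X(j)$ for $j\neq r$. Its maps along the reversed arrows are encoded by the inclusion $\ker\varphi\subset X_{\rm in}$.

Let $U$ be a subrepresentation of the restriction of $X$ to the vertices $j\neq r$, with $\dim_{F_j}U(j)=e_j$. It defines a subspace $U_{\rm in}\subset X_{\rm in}$, whose dimension over $F_r$ is a linear function $\ell(e)$ with integer coefficients. To extend $U$ to a subrepresentation of $X$, we have to choose a subspace of $X(r)$ containing $\varphi(U_{\rm in})$. There is such a subspace of dimension $e_r$ if and only if
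$$e_r\le \dim X(r) \quad\text{and}\quad \dim(U_{\rm in}\cap\ker\varphi)\ge \ell(e)-e_r.$$
To extend $U$ to a subrepresentation of $X^+$, we have to choose a subspace of $U_{\rm in}\cap\ker\varphi$. Let $e^+$ be obtained from $e$ by replacing $e_r$ with $\max(0,\ell(e)-e_r)$. We deduce that
\begin{equation}\label{reflect-eq}
e\in \Sub(X) \iff e_r\le \dim X(r) \ \text{ and } \ e^+\in \Sub(X^+).
\end{equation}

Since $(me)^+=me^+$ and $(X^m)^+=(X^+)^m$, the equivalence \eqref{reflect-eq} shows that our assertion for $X^+$ implies the assertion for $X$. In Dynkin type every representation is sent to zero by a finite sequence of reflections at sinks (see \cite{DR}), and for $X=0$ the assertion is clear.
\end{proof}

\section{Sorted decompositions}\label{sorted-sec}

For $b\in K$ we set $|b|=b_1+\ldots+b_n$. All our relations come from the following observation, which is valid over any finite-dimensional hereditary algebra.

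\begin{lemma}\label{transfer-lem}
Assume that $\Ext^1(X,Y)=0$, and let $U\subset X$ and $V\subset Y$ be submodules, with classes $b$ and $c$. Then
$$\lan b,[Y]-c\ran=\hom(U,Y/V)\ge 0.$$
If this number is nonzero, then there exists $\gamma\in K$ with $|\gamma|>0$, such that $b-\gamma\in \Sub(X)$ and $c+\gamma\in \Sub(Y)$.
\end{lemma}

\begin{proof}
Since $\Ext^2$ vanishes, the natural map $\Ext^1(X,Y)\to \Ext^1(U,Y/V)$ is surjective. So $\Ext^1(U,Y/V)=0$, which gives the first assertion. Given a nonzero map $\psi:U\to Y/V$, let $\gamma$ be the class of its image. Then $\ker\psi\subset X$ has class $b-\gamma$, and the preimage of $\psi(U)$ in $Y$ has class $c+\gamma$.
\end{proof}

\begin{definition}
Let $i_1\le\ldots\le i_m$ be indices between $1$ and $s$, and let $e\in K$. A {\it decomposition of $e$ of type $(i_1,\ldots,i_m)$} is a sequence $(b^1,\ldots,b^m)$ with $b^p\in \Sub(X_{i_p})$ and $b^1+\ldots+b^m=e$. We say that it is {\it sorted} if
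$$\lan b^p,d_{i_q}-b^q\ran=0 \ \text{ for all } p<q.$$
\end{definition}

The point of this definition is that it involves only two summands at a time, and yet it determines the decomposition. The proof is a version of the usual uniqueness argument for linear complementarity problems (see \cite{CPS}).

\begin{prop}\label{unique-prop}
An element of $K$ has at most one sorted decomposition of a given type.
\end{prop}

\begin{proof}
Let $(b^p)$ and $(c^p)$ be two such decompositions, and set $\delta^p=b^p-c^p$. Fix $p<q$ and write $d=d_{i_q}$. By bilinearity,
$$\lan \delta^p,\delta^q\ran=\lan b^p,d-c^q\ran+\lan c^p,d-b^q\ran-\lan b^p,d-b^q\ran-\lan c^p,d-c^q\ran.$$
The last two terms vanish, since both decompositions are sorted. The first two terms are nonnegative by \eqref{order-eq} and Lemma \ref{transfer-lem}. Thus, $\lan\delta^p,\delta^q\ran\ge 0$ for all $p<q$.

Suppose the decompositions are different, and let $p$ be the smallest index with $\delta^p\neq 0$. Since $\sum_q\delta^q=0$, we get
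$$\lan \delta^p,\delta^p\ran=-\sum_{q>p}\lan\delta^p,\delta^q\ran\le 0.$$
This contradicts the positive definiteness of the quadratic form.
\end{proof}

\begin{cor}\label{length-cor}
Let $b,c\in \Sub(X_i)$ be such that $|b|\le |c|$ and $\lan c,d_i-b\ran=0$. Then $\lan b,d_i-c\ran=0$.
\end{cor}

\begin{proof}
Suppose $\lan b,d_i-c\ran\neq 0$. Applying Lemma \ref{transfer-lem} to the pair $(b,c)$ as many times as possible, we arrive at a sorted decomposition $(b',c')$ of $b+c$ of type $(i,i)$, with $|b'|<|b|$. But $(c,b)$ is also sorted. By Proposition \ref{unique-prop} we get $c=b'$, so $|c|<|b|$, a contradiction.
\end{proof}

\section{Proofs of Theorem A and Theorem B}

We equip $S$ with the $\Z^s$-grading in which the degree of $x_{i,b}$ is the $i$th basis vector. Let us assign to the variables two weights
$$w_1(x_{i,b})=-i\,|b|,\qquad w_2(x_{i,b})=-|b|^2,$$
and extend them additively to monomials. We order the monomials of $S$ first by the total degree, then by $w_1$, then by $w_2$, and break the remaining ties lexicographically. This defines a term order $\prec$.

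\begin{proof}[Proof of Theorem A]
The component of $A$ of degree $a$ has a basis indexed by the lattice points of $N(X_1^{a_1}\oplus\ldots\oplus X_s^{a_s})$. By Proposition \ref{saturation-prop} and \eqref{sum-eq}, each of these points is a sum of $a_1$ elements of $\Sub(X_1)$, $a_2$ elements of $\Sub(X_2)$, and so on. Hence, $S\to A$ is surjective. Let $I$ be its kernel, and let $I_0$ be the ideal generated by the monomials \eqref{initial-eq}.

Let $x_{i,b}x_{j,c}$, where $i\le j$, be one of these monomials. If $i=j$, we can assume that $|b|\le |c|$. Since $\lan b,d_j-c\ran\neq 0$, Lemma \ref{transfer-lem} gives a binomial
\begin{equation}\label{binomial-eq}
x_{i,b}\,x_{j,c}-x_{i,b-\gamma}\,x_{j,c+\gamma}\in I, \quad\text{with } |\gamma|>0.
\end{equation}
If $i<j$, then passing from the first term to the second decreases $w_1$ by $(j-i)|\gamma|$. If $i=j$, then $w_1$ is unchanged, while $w_2$ decreases by $2|\gamma|\,(|c|-|b|+|\gamma|)>0$. In both cases $x_{i,b}x_{j,c}$ is the leading term of \eqref{binomial-eq}. Thus, $I_0$ is contained in the initial ideal of $I$.

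To prove that these two ideals are equal, it suffices to show that the monomials outside $I_0$ are linearly independent in $A$. Write such a monomial as $x_{i_1,b^1}\cdots x_{i_m,b^m}$, where $i_1\le\ldots\le i_m$, and where $|b^p|\le |b^q|$ whenever $p<q$ and $i_p=i_q$. We claim that $(b^1,\ldots,b^m)$ is sorted. For $i_p<i_q$ the required equality holds by the definition of $I_0$. For $p<q$ with $i_p=i_q=i$, one of the numbers $\lan b^p,d_i-b^q\ran$ and $\lan b^q,d_i-b^p\ran$ vanishes, so the first one vanishes by Corollary \ref{length-cor}.

The image of our monomial is an element of the monomial basis of $A$, and it determines both the type $(i_1,\ldots,i_m)$ and the sum $b^1+\ldots+b^m$. By Proposition \ref{unique-prop}, distinct monomials outside $I_0$ map to distinct basis elements. Therefore, the binomials \eqref{binomial-eq} form a Gr\"obner basis of $I$. An algebra with a quadratic Gr\"obner basis is Koszul, so this finishes the proof.
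\end{proof}

To pass from $A$ to the section ring of one line bundle, we use the standard method for Veronese and diagonal subalgebras (see \cite{ERT}, \cite{CHTV}).

\begin{proof}[Proof of Theorem B]
By Proposition \ref{nef-prop}, we can assume that $P=N(X_1^{a_1}\oplus\ldots\oplus X_s^{a_s})$, and we can also assume that $a\neq 0$. The section ring in question is $\bigoplus_{m\ge 0}A_{ma}$. Every monomial of degree $ma$ in $S$ is a product of $m$ monomials of degree $a$, so the first assertion follows from the surjectivity of $S\to A$.

Let us call a monomial of $S$ {\it standard} if it does not lie in $I_0$. Note that divisors of standard monomials are standard. Let $\MM$ be the set of monomials of degree $a$, and let $\MM_0\subset \MM$ be the subset of standard ones. By Theorem A, the set $\MM_0$ is in bijection with $P\cap K$. Consider the homomorphism
$$\pi:\kk[y_u \ |\ u\in \MM]\to S,\qquad y_u\mapsto u.$$
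Its image is a Segre product of Veronese subrings of polynomial rings. Hence, there is a term order $\prec_0$, the sorting order, for which $\ker\pi$ has a Gr\"obner basis of quadratic binomials with squarefree leading terms (see \cite[Ch.\ 14]{Sturmfels}, \cite{OH}).

The toric ideal $I_P$ is the kernel of the induced map $\kk[y_u \ |\ u\in \MM_0]\to A$. We define a term order on this polynomial ring by first comparing the images under $\pi$ with respect to $\prec$, and then using $\prec_0$. Let $\mu=y_{u_1}\cdots y_{u_m}$ be a monomial which is not divisible by the leading term of any quadratic binomial in $I_P$. It is enough to prove that $\mu$ is determined by its image in $A$.

First, we claim that $\pi(\mu)$ is standard. Otherwise, since $I_0$ is generated in degree $2$ and each $u_p$ is standard, some product $u_pu_q$ with $p\neq q$ lies in $I_0$. The standard monomial with the same image in $A$ as $u_pu_q$ has degree $2a$, so it can be written as $vv'$ with $v,v'\in \MM_0$. We have $vv'\prec u_pu_q$. Then $y_{u_p}y_{u_q}$ is the leading term of $y_{u_p}y_{u_q}-y_vy_{v'}\in I_P$, a contradiction. Thus, $\pi(\mu)$ is determined by the image of $\mu$ in $A$.

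Next, we claim that $\mu$ is the $\prec_0$-smallest monomial mapping to $\pi(\mu)$. Otherwise, there are $p\neq q$ and $v,v'\in \MM$ such that $vv'=u_pu_q$ and $y_vy_{v'}\prec_0 y_{u_p}y_{u_q}$. Since $v$ and $v'$ divide the standard monomial $\pi(\mu)$, they lie in $\MM_0$, and we get the same contradiction. Thus, $\mu$ is determined by $\pi(\mu)$.
\end{proof}

\begin{remarks}
1. For the quiver $1\to 2$ we have $\lan b,c\ran=b_1c_1+b_2c_2-b_1c_2$, and $X_1$, $X_2$, $X_3$ have classes $(0,1)$, $(1,1)$, $(1,0)$. The associahedron is a pentagon. Here a submodule of $X_i$ is determined by its length, and we denote the corresponding variables by $p_0,p_1$ for $X_1$, by $q_0,q_1,q_2$ for $X_2$, and by $r_0,r_1$ for $X_3$. Our Gr\"obner basis is
$$p_1q_0-p_0q_1,\qquad q_2r_0-q_1r_1.$$

\noindent
2. Theorem A does not extend to all smooth projective toric surfaces. The toric del Pezzo surface of degree $6$ is embedded by its three pencils of conics into $(\mathbb P^1)^3$ as a hypersurface of degree $(1,1,1)$. This gives a minimal cubic relation in the algebra of sections of its nef line bundles.

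\noindent
3. In type $A$ the composition factors of each $X_i$ are distinct, so $\Hom(U,X_i/U)=0$ for every $U\subset X_i$. Hence, the monomials \eqref{initial-eq} are squarefree, and $u^2$ is standard for every $u\in \MM_0$. Since $\prec_0$ gives squarefree leading terms, $y_u^2$ is not a leading term of $I_P$. By \cite[Thm.\ 8.3, Cor.\ 8.9]{Sturmfels}, in this case every polytope as in Theorem B has a regular unimodular flag triangulation. In the other types our initial ideals need not be squarefree.
\end{remarks}

\section{Related polytopes and rigid representations}\label{rigid-sec}

Now let $Q$ be any finite quiver without oriented cycles, and let $X$ be a complex representation of $Q$ which is {\it rigid}, i.e., $\Ext^1(X,X)=0$. Set $d=[X]$. The polytopes $N(X)$ arising in this way are the Newton polytopes of the $F$-polynomials of cluster monomials, for the cluster algebra with initial quiver $Q$ (see \cite{CK}, \cite{Fei}).

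The Euler form need not be positive definite, so the proof of Proposition \ref{unique-prop} does not apply. We replace it by a geometric argument. Let $\Gr_e(Y)$ denote the projective variety of subrepresentations of $Y$ of class $e$. If $Y$ is rigid and $\Gr_e(Y)$ is nonempty, then $\Gr_e(Y)$ is smooth and irreducible, and its tangent space at $U$ is $\Hom(U,Y/U)$ (see \cite{CR}, \cite{CEFR}).

\begin{lemma}\label{rigid-unique-lem}
For given $e$ and $m$, there is at most one sequence $b^1,\ldots,b^m\in \Sub(X)$ with sum $e$, such that $\lan b^p,d-b^q\ran=0$ for all $p<q$.
\end{lemma}

\begin{proof}
The representation $X^m$ is rigid. Let $t\in \C^*$ act on its $p$th summand by $t^p$. The fixed points of the induced action on $\Gr_e(X^m)$ are the subrepresentations $U_1\oplus\ldots\oplus U_m$ with $U_p\subset X$. The sequence $([U_1],\ldots,[U_m])$ is constant on each connected component of the fixed locus. The tangent space at a fixed point is
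$$\bigoplus_{p,q}\Hom(U_p,X/U_q),$$
where the summand indexed by $(p,q)$ has weight $q-p$.

Given a sequence as in the statement, choose a fixed point with $[U_p]=b^p$, and let $W$ be the component of the fixed locus containing it. By Lemma \ref{transfer-lem}, there are no positive weights in the tangent spaces at the points of $W$. By the theorem of Bia\l ynicki-Birula \cite{BB}, the points whose limit as $t\to\infty$ lies in $W$ form a nonempty open subset of $\Gr_e(X^m)$. Two different sequences would give disjoint open subsets, which is impossible since $\Gr_e(X^m)$ is irreducible.
\end{proof}

\begin{prop}\label{rigid-prop}
Let $X$ be a rigid representation of an acyclic quiver. Then every lattice point of $mN(X)$ is a sum of $m$ lattice points of $N(X)$, and the toric ideal of $N(X)$ has a quadratic Gr\"obner basis over any field $\kk$.
\end{prop}

\begin{proof}
By a theorem of Fei \cite{Fei}, every lattice point of the Newton polytope of a rigid representation of $Q$ is the class of a subrepresentation. Applying this to $X^m$ and using \eqref{sum-eq}, we get the first assertion. We also see that the toric ideal lies in $\kk[x_b \ |\ b\in \Sub(X)]$.

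Order the monomials by degree, then by the weight $x_b\mapsto -|b|^2$, and then lexicographically. Let $x_{b^1}\cdots x_{b^m}$, with $|b^1|\le\ldots\le |b^m|$, be a monomial which is not divisible by the leading term of any quadratic binomial in the toric ideal. If $\lan b^p,d-b^q\ran\neq 0$ for some $p<q$, then Lemma \ref{transfer-lem} gives the binomial $x_{b^p}x_{b^q}-x_{b^p-\gamma}x_{b^q+\gamma}$, whose leading term is $x_{b^p}x_{b^q}$ as in the proof of Theorem A. Hence, all these numbers vanish. By Lemma \ref{rigid-unique-lem}, the monomial is determined by $m$ and $b^1+\ldots+b^m$. Therefore, the quadratic binomials of the toric ideal form a Gr\"obner basis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} M.~Auslander, I.~Reiten, S.~Smal\o, {\it Representation theory of Artin algebras}, Cambridge Univ. Press, Cambridge, 1995.
\bibitem{BCLLM} S.~Backman, N.~Cheung, M.~Laso\'n, G.~Liu, M.~Micha\l ek, {\it The Gr\"obner version of White's conjecture is false}, arXiv:2606.13960.
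\bibitem{BCDMTY} V.~Bazier-Matte, N.~Chapelier-Laget, G.~Douville, K.~Mousavand, H.~Thomas, E.~Y\i ld\i r\i m, {\it ABHY associahedra and Newton polytopes of $F$-polynomials for cluster algebras of simply laced finite type}, J. London Math. Soc. 109 (2024).
\bibitem{BB} A.~Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.
\bibitem{BGT} W.~Bruns, J.~Gubeladze, N.~V.~Trung, {\it Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. 485 (1997), 123--160.
\bibitem{CK} P.~Caldero, B.~Keller, {\it From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.
\bibitem{CR} P.~Caldero, M.~Reineke, {\it On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra 212 (2008), 2369--2380.
\bibitem{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen, M.~Reineke, {\it Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021), 107544.
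\bibitem{CFZ} F.~Chapoton, S.~Fomin, A.~Zelevinsky, {\it Polytopal realizations of generalized associahedra}, Canad. Math. Bull. 45 (2002), 537--566.
\bibitem{Conca} A.~Conca, {\it Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin. 25 (2007), 25--41.
\bibitem{CHTV} A.~Conca, J.~Herzog, N.~V.~Trung, G.~Valla, {\it Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. 119 (1997), 859--901.
\bibitem{CPS} R.~Cottle, J.-S.~Pang, R.~Stone, {\it The linear complementarity problem}, Academic Press, Boston, 1992.
\bibitem{DFMR} J.~De Loera, L.~Ferroni, S.~Morales, J.~Rambau, {\it There are matroid toric ideals without quadratic Gr\"obner bases}, arXiv:2606.11014.
\bibitem{DIJ} L.~Demonet, O.~Iyama, G.~Jasso, {\it $\tau$-tilting finite algebras, bricks, and $g$-vectors}, IMRN (2019), no.~3, 852--892.
\bibitem{DR} V.~Dlab, C.~M.~Ringel, {\it Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).
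\bibitem{ERT} D.~Eisenbud, A.~Reeves, B.~Totaro, {\it Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994), 168--187.
\bibitem{Fei} J.~Fei, {\it Combinatorics of $F$-polynomials}, IMRN (2023), no.~9, 7578--7615.
\bibitem{HHM} C.~Haase, T.~Hibi, D.~Maclagan (organizers), {\it Mini-workshop: Projective normality of smooth toric varieties}, Oberwolfach Rep. 4 (2007), 2283--2320.
\bibitem{HLT} C.~Hohlweg, C.~Lange, H.~Thomas, {\it Permutahedra and generalized associahedra}, Adv. Math. 226 (2011), 608--640.
\bibitem{IT} C.~Ingalls, H.~Thomas, {\it Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009), 1533--1562.
\bibitem{MR} K.~M\"ollenhoff, M.~Reineke, {\it Embeddings of representations of quivers}, Algebr. Represent. Theory 18 (2015), 977--987.
\bibitem{OH} H.~Ohsugi, T.~Hibi, {\it Compressed polytopes, initial ideals and complete multipartite graphs}, Illinois J. Math. 44 (2000), 391--406.
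\bibitem{PPPP} A.~Padrol, Y.~Palu, V.~Pilaud, P.-G.~Plamondon, {\it Associahedra for finite-type cluster algebras and minimal relations between $g$-vectors}, Proc. London Math. Soc. 127 (2023), 513--588.
\bibitem{RS} N.~Reading, D.~Speyer, {\it Cambrian fans}, J. Eur. Math. Soc. 11 (2009), 407--447.
\bibitem{Sturmfels} B.~Sturmfels, {\it Gr\"obner bases and convex polytopes}, Amer. Math. Soc., Providence, RI, 1996.
\end{thebibliography}

\end{document}
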